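\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cond}{{\rm cond}}
\newcommand{\jp}[1]{[\![#1]\!]}

\title{The Sharp Trade-off between Accuracy and Conditioning of High Order Unfitted Finite Element Methods for Elliptic Interface Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

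\begin{document}
\maketitle

\begin{center}
\small
\begin{minipage}{0.9\textwidth}
\textbf{Abstract.}
We determine how accurate an unfitted method of degree $p$ on a Cartesian mesh of size $h$ can be if its stability constant on the background mesh is at most $\kappa$. For analytic interfaces in any dimension and $\kappa\ge p/h$, the largest number of correct digits that any method can guarantee for piecewise analytic solutions is, up to constant factors,
$\min\{p\ln(1/h),\,q+(pq^2)^{1/3}\}$, where $q=h^{-1/2}\ln\kappa$.
In particular, polynomial conditioning is compatible with errors $h^{cp}$ if and only if $p^2h$ is bounded. The bound is attained by a new ghost penalty method which uses the standard basis and no cell merging. For one choice of its parameters, this method has $hp$ optimal Sobolev error estimates, and its stiffness matrix is spectrally equivalent to a matrix assembled on uncut cells, uniformly in $h$, $p$, the cuts, and the coefficients. We also show that the condition number grows exponentially in $p$ for every ghost penalty of bounded stencil which vanishes on polynomials of degree $p$.
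\end{minipage}
\end{center}

\section{Introduction}

Elliptic equations with discontinuous coefficients describe diffusion in composite media, and meshing the material interface is often the most laborious part of solving them. Unfitted finite element methods keep a Cartesian mesh with its tensor product polynomials and let the interface cut the cells. For a fixed polynomial degree, this costs nothing in the order of convergence or of the condition number. When the degree $p$ grows, however, the matrices rapidly become ill-conditioned. In this paper we determine how much of this ill-conditioning is unavoidable.

Let $\Om=(0,1)^d$, $d\ge2$, and let $\Om_1$ be a domain with smooth boundary $\Ga$ such that $\bar\Om_1\subset\Om$ and $\Om_2=\Om\setminus\bar\Om_1$ is connected. The model problem is
\begin{align}
&-{\rm div}(a\na u)=f\ \ \mbox{in }\Om_1\cup\Om_2,\label{m1}\\
&\jp{u}=0,\ \ \jp{a\na u\cdot n}=0\ \ \mbox{on }\Ga,\qquad u=0\ \ \mbox{on }\pa\Om.\label{m2}
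\end{align}
Here $f\in L^2(\Om)$, the coefficient $a$ equals a constant $a_i>0$ in $\Om_i$, and $n$ is the unit normal pointing out of $\Om_1$. We write $u_i=u|_{\Om_i}$ and $\jp{u}=u_1-u_2$ on $\Ga$.

Following Hansbo and Hansbo \cite{HH}, one approximates each $u_i$ by a piecewise polynomial on the cells which meet $\Om_i$. Small cuts are then treated by ghost penalties \cite{Burman}, or by merging or aggregating cells \cite{JL,BVM}. For fixed $p$, both devices give condition numbers $O(h^{-2})$. Estimates which are explicit in $p$ were obtained by Wu and Xiao \cite{WX} and by Chen, Li and Xiang \cite{CLX}. The exponential effect of $p$ on the conditioning was analyzed in \cite{Prenter}, and bases which mitigate it on aggregated cells were proposed in \cite{BNV}.

Our starting point is the work of Chen and Liu \cite{CL} in two dimensions, see also \cite{CL2}. They merge the cut cells into rectangles and orthonormalize the basis on polygons inscribed in the cut parts. Their bound for the condition number contains a factor $\exp(Cp\sqrt\eta)$, where the interface deviation $\eta$ is of order $h$ on curved parts of $\Ga$. They therefore refine the mesh until $p^2\eta$ is bounded. Recently, Burman, Hansbo, Larson and Larsson \cite{BHLL} proved that a ghost penalty method is coercive on the physical domain with a Nitsche parameter $O(p^2/h)$ and converges exponentially in $p$. Their proof avoids the exponentially large constant of polynomial continuation to whole cells, and they point out that it does not yield a $p$-independent condition number. These works leave open whether the exponential factors come from the particular methods or from the use of an unfitted mesh.

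Our first aim is to show that finite orders of convergence can be had at no cost in conditioning. We construct a ghost penalty with two parameters, an order $M$ and a reach $\Lambda$. Its stability is governed by
\[
\Theta=\exp(4M/\sqrt\Lambda),
\]
whatever $h$ and $p$ are. For $M=p$ and $\Lambda=2p^2$, the error is $O((h/p)^{k-1})$ for piecewise $H^k$ solutions, $2\le k\le p+1$, and the stiffness matrix in the standard basis is uniformly equivalent to one assembled on uncut cells (Theorems \ref{thm:err} and \ref{thm:cond}). No merging and no relation between $h$ and $p$ is needed. The price is a wider stencil near $\Ga$, and Theorem \ref{thm:local} shows that the exponent $M/\sqrt\Lambda$ cannot be improved.

Our second and main aim is to find the exact cost of spectral accuracy. Consider all methods, linear or not, whose output is a piecewise polynomial of degree $p$ with norm at most $\kappa\|f\|_{L^2(\Om)}$ on the whole cells. Let $\eps(h,p,\kappa)$ be the smallest error they can guarantee for piecewise analytic solutions. Theorem \ref{thm:main} states that
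\begin{equation}\label{law}
\ln\frac1{\eps(h,p,\kappa)}\asymp\min\Big\{p\ln\frac1h,\ q+(pq^2)^{1/3}\Big\},\qquad q=\frac{\ln\kappa}{\sqrt h},
\end{equation}
uniformly in all three parameters. Thus an error $e^{-cp}$ requires $\kappa\ge\exp(c'p\sqrt h)$. With $N$ unknowns and polynomial conditioning, the best possible number of digits is of order $N^{1/(3d)}\ln N$, against $N^{1/d}$ without a stability constraint. This optimum is reached for $h\asymp p^{-2}$, the scaling that Chen and Liu imposed for a different, geometric reason.

The lower bound for the error is modeled on the impossibility theorem of Platte, Trefethen and Kuijlaars \cite{PTK} for equispaced samples. Their idea of testing an arbitrary method on polynomials of suitable degree is combined here with an estimate for analytic continuation, which produces the exponent $1/3$ in place of their $1/2$. For related results on extrapolation and polynomial frames, see \cite{DT,AS}. Our penalty is built from the reflection of Hestenes \cite{Hestenes} with Chebyshev nodes, a choice due to Epstein, Fryklund and Jiang \cite{EFJ}; we damp the weights to obtain uniform Sobolev bounds. Smooth extensions serve as unknowns in \cite{SGT}, and the conforming correction of the test functions follows Veeser and Zanotti \cite{VZ}.

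Two limitations should be kept in mind. First, all integrals are assumed to be exact, and we do not study the cost of quadrature. Second, stability refers to the polynomials on whole cells. A basis orthonormalized on the cut parts can have a well-conditioned stiffness matrix; in that case \eqref{law} constrains the transformation from this basis to the standard one.

Section 2 defines the method and estimates its error. Section 3 contains the upper and lower bounds for the condition number. In section 4 we prove \eqref{law}, and in section 5 we evaluate it in three regimes.

\section{The unfitted finite element method}

We divide $\bar\Om$ into closed cubes of side $h$, called cells. For $i=1,2$, let $\Om_i^h$ be the interior of the union of the cells which meet $\bar\Om_i$, and let $G_i=\Om_i^h\setminus\bar\Om_i$ be the ghost layer. A cell which meets $\Ga$ is called cut, and $\Om_\Ga^h$ is the union of the cut cells. Every point of $G_i$ lies within distance $\sqrt d\,h$ of $\Ga$. We set
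\begin{align*}
\V&=\{v=(v_1,v_2):\ v_i\in H^1(\Om_i^h),\ v_2=0\mbox{ on }\pa\Om\},\\
\X_p&=\{v\in\V:\ v_i|_K\in Q_p\mbox{ for all cells }K\mbox{ of }\Om_i^h,\ i=1,2\},
\end{align*}
where $Q_p$ is the space of polynomials of degree at most $p\ge1$ in each variable.

\medskip
{\bf Assumption (H1)} The number $t_0>0$ is such that $(y,t)\mapsto y+tn(y)$ maps $\Ga\times(-4t_0,4t_0)$ diffeomorphically onto a subset of $\Om$. The mesh size satisfies $h\le h_0$, where $h_0$ is sufficiently small and independent of $p$.
\medskip

The positive constants $c,C$ never depend on $h$, $p$, the position of the cuts, or the parameters $M,\Lambda,\kappa$. We write $A\asymp B$ if $cB\le A\le CB$. In sections 2 and 3, a dependence on a Sobolev index $k$ or on $a$ is shown by a subscript. The norm of $L^2(S)$ is $\|\cdot\|_S$, and $\mathbf 1_S$ is the characteristic function of $S$. We shall often use the bounds
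\begin{equation}\label{cheb}
T_j(1+x)\le e^{j\sqrt{2x}}\ \ (x\ge0),\qquad T_j(1+x)\ge\tfrac12e^{j\sqrt x}\ \ (0\le x\le1)
\end{equation}
for the Chebyshev polynomials, which follow from $T_j(\cosh\theta)=\cosh j\theta$.

Fix an integer $M\ge1$ and a real number $\Lambda\ge2$, and put $\Theta=\exp(4M/\sqrt\Lambda)$.

\begin{lem}\label{lem:w}
There are finitely many nodes $\lambda_j\in[1,\Lambda]$ and real weights $\omega_j$ such that
\begin{equation}\label{mom}
\sum_j\omega_j(-\lambda_j)^l=1\ \ (0\le l\le M),\qquad
\sum_j|\omega_j|\lambda_j^k\le e^{10}2^{k^2}\Theta\ \ (k=0,1,2,\dots).
\end{equation}
\end{lem}

\begin{proof}
For an integer $\nu\ge1$, the Fej\'er polynomial $F_\nu(x)=(1-T_\nu(1-2x))/(2\nu^2x)$ has degree $\nu-1$ and satisfies $F_\nu(\sin^2\theta)=\sin^2(\nu\theta)/(\nu\sin\theta)^2$. Hence $F_\nu(0)=1$, $F_1\equiv1$, and $0\le F_\nu(x)\le\min(1,\nu^{-2}x^{-1})$ on $(0,1]$. Define
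\[
F(\tau)=\prod_{r\ge0}F_{\nu_r}\Big(\frac{1-\tau}{1+\Lambda}\Big),\qquad \nu_r=\lceil2^{-r}\sqrt{1+\Lambda}\,\rceil .
\]
Then $F(1)=1$ and $\deg F\le2\sqrt{1+\Lambda}\le\frac52\sqrt\Lambda$. At $\tau=-\lambda$ with $1\le\lambda\le\Lambda$, the $r$-th factor is at most $\min(1,4^r/\lambda)$. Thus $0\le F(-\lambda)\le2^{k^2}\lambda^{-k}$ for every $k$.

Let $M'=M+\deg F$. Let $-\lambda_j$, $0\le j\le M'$, be the extremal points of $T_{M'}$ mapped affinely to $[-\Lambda,-1]$, and let $l_j$ be their Lagrange polynomials. The numbers $l_j(1)$ alternate in sign, so that by \eqref{cheb}
\[
\sum_j|l_j(1)|=T_{M'}\Big(1+\frac4{\Lambda-1}\Big)\le e^{4M'/\sqrt\Lambda}\le e^{10}\Theta .
\]
Put $\omega_j=l_j(1)F(-\lambda_j)$. The inequality in \eqref{mom} follows at once. The identity holds because Lagrange interpolation reproduces $\tau^lF(\tau)$ for $l\le M$.
\end{proof}

We also need a smooth function $\chi$, equal to $1$ on $(-\infty,t_0]$ and to $0$ on $[2t_0,\infty)$, with
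\begin{equation}\label{chi}
|\chi^{(l)}|\le C_l\ \ (l\ge0),\qquad |\chi^{(l)}|\le(CM)^l\ \ (0\le l\le M).
\end{equation}
As in \cite[\S1.3--1.4]{Hormander}, it is obtained by convolving a fixed cut-off function, whose transition lies in $[\frac54t_0,\frac74t_0]$, $M$ times with the uniform probability density on $[-t_0/(8M),t_0/(8M)]$.

Fix $i$ and denote by $(y,t)$ the point $y+tn_i(y)$, where $n_i=\pm n$ points out of $\Om_i$. Let $\Om_i^+=\Om_i\cup\{0\le t<t_0\}$, which contains $\Om_i^h$. For $v\in H^1(\Om_i)$ with mean value $\bar v$, we set $\sE_iv=v$ in $\Om_i$ and
\begin{equation}\label{ext}
(\sE_iv)(y,t)=\bar v+\sum_j\omega_j\,\chi(\lambda_jt)\,\big(v(y,-\lambda_jt)-\bar v\big),\qquad 0<t<t_0 .
\end{equation}
If $v$ is defined on $\Om_i^h$, then $\sE_i$ acts on $v|_{\Om_i}$. When $\Lambda t\le t_0$, the formula reduces to $\sum_j\omega_jv(y,-\lambda_jt)$, and it reproduces polynomials in $t$ of degree at most $M$.

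\begin{lem}\label{lem:E}
We have $\|\na\sE_iv\|_{\Om_i^+}\le C\Theta\|\na v\|_{\Om_i}$, and
$\|\sE_iv\|_{H^k(\Om_i^+)}\le C_k\Theta\|v\|_{H^k(\Om_i)}$ for $1\le k\le M+1$.
\end{lem}

\begin{proof}
For smooth $v$, the identity in \eqref{mom} shows that the derivatives of $\sE_iv$ up to order $M$ are continuous across $\Ga$. The substitution $\tau=\lambda_jt$, together with $\lambda_j\ge1$ and \eqref{chi}, bounds the $H^k$ norm of the $j$-th term in \eqref{ext} by $C_k|\omega_j|\lambda_j^k\|v-\bar v\|_{H^k(\Om_i)}$. We sum over $j$ by \eqref{mom} and conclude by density. For the first estimate we take $k=1$ and use the Poincar\'e inequality.
\end{proof}

We equip $\V$ with a physical norm and a background norm. Let $*\in\{1,2\}$ be an index with $a_*=\min(a_1,a_2)$, and set
\begin{align*}
\|v\|_{\rm ph}^2&=\sum_{i=1}^2a_i\|\na v_i\|_{\Om_i}^2+a_*h^{-1}\|\jp v\|_\Ga^2,\\
\|v\|_{\rm bg}^2&=\sum_{i=1}^2a_i\|\na v_i\|_{\Om_i^h}^2+a_*h^{-2}\|v_1-v_2\|_{\Om_\Ga^h}^2 .
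\end{align*}
The second norm involves whole cells only, and neither norm depends on $p$.

\begin{lem}\label{lem:norm}
For $v\in\V$ we have $\|v\|_{\rm bg}^2\asymp\|v\|_{\rm ph}^2+\sum_ia_i\|\na v_i\|_{G_i}^2$. Moreover,
\begin{equation}\label{poin}
\sum_i\|v_i\|_{H^1(\Om_i)}\le C_a\|v\|_{\rm ph},\qquad \sum_i\|v_i\|_{\Om_i^h}\le C_a\|v\|_{\rm bg}.
\end{equation}
\end{lem}

\begin{proof}
For each cut cell $K$, choose a cylinder $Z\supset K$ of size comparable to $h$, centered on $\Ga$, in which $\Ga$ is a Lipschitz graph. After scaling, the sets $Z\cap\Om_i$ are uniformly Lipschitz domains. Let $S_i$ be the union of the cells which meet $\overline{Z\cap\Om_i}$. These cells belong to $\Om_i^h$, they include $K$, and their number is bounded. They are connected through faces, since this is true for the cells containing any given point.

Let $m_i$ be the mean of $v_i$ over $S_i$. The Poincar\'e inequality on $S_i$ and the trace inequality on $Z\cap\Om_i$ give
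\begin{equation}\label{patch}
h^{-2}\|v_i-m_i\|_{S_i}^2+h^{-1}\|v_i-m_i\|_{\Ga\cap Z}^2\le C\|\na v_i\|_{S_i}^2 .
\end{equation}
Hence both $h^{-2}\|v_1-v_2\|_K^2$ and $h^{-1}\|\jp v\|_{\Ga\cap Z}^2$ are comparable to $h^{d-2}|m_1-m_2|^2$, up to terms bounded by $C\sum_i\|\na v_i\|_{S_i}^2$. The patches have bounded overlap and the cylinders cover $\Ga$. Multiplying by $a_*$ and summing over $K$ proves the equivalence.

The first inequality in \eqref{poin} follows from the Friedrichs inequality in $\Om_2$, the trace inequality, and $\|v_1\|_{\Om_1}\le C(\|\na v_1\|_{\Om_1}+\|v_1\|_\Ga)$. The second follows from the first, because \eqref{patch} implies $\|v_i\|_K\le C(\|v_i\|_{Z\cap\Om_i}+h\|\na v_i\|_{S_i})$.
\end{proof}

The jump across $\Ga$ is removed by a local lifting. For $g\in H^{1/2}(\Ga)$ and $x\in\Om_*$, let $\delta(x)={\rm dist}(x,\Ga)$, and let $\hat g(x)$ be the mean of $g$ over $\Ga$ with the weight $y\mapsto(2-|x-y|/\delta(x))_+$. This is the classical averaging extension of Gagliardo \cite{Gagliardo}: it has trace $g$, and $\|\na\hat g\|_{\Om_*}\le C|g|_{H^{1/2}(\Ga)}$. We put $\sL g=(1-\delta/h)_+\,\hat g$ in $\Om_*$, and $\sL g=0$ in the other subdomain. One-dimensional Poincar\'e inequalities across the layer $\{\delta<h\}$ yield
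\begin{equation}\label{lift}
ch^{-1}\|g\|_\Ga^2\le\|\na\sL g\|_{\Om_*}^2\le C\big(|g|_{H^{1/2}(\Ga)}^2+h^{-1}\|g\|_\Ga^2\big).
\end{equation}
For $v\in\V$, the function $\sR v=v_1\mathbf 1_{\Om_1}+v_2\mathbf 1_{\Om_2}+(-1)^*\sL\jp v$ belongs to $H^1_0(\Om)$.

The discrete solution $U\in\X_p$ is defined by
\begin{equation}\label{method}
a_h(U,w)=(f,\sR w)_\Om\qquad\forall w\in\X_p,
\end{equation}
where
\begin{align}
a_h(v,w)={}&(a\na\sR v,\na\sR w)_\Om+a_*(\na\sL\jp v,\na\sL\jp w)_{\Om_*}\nonumber\\
&+\Theta^{-2}\sum_{i=1}^2a_i\big(\na(v_i-\sE_iv_i),\na(w_i-\sE_iw_i)\big)_{G_i}.\label{form}
\end{align}
The last term is the ghost penalty. It compares $v_i$ in the ghost layer with a reflection of its physical part, so no polynomial is continued beyond its own cell.

\begin{lem}\label{lem:coer}
For all $v\in\V$ we have
$c\,(\|v\|_{\rm ph}^2+\Theta^{-2}\|v\|_{\rm bg}^2)\le a_h(v,v)\le C\|v\|_{\rm bg}^2$.
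\end{lem}

\begin{proof}
By the triangle inequality, the sum of the first two terms of $a_h(v,v)$ is comparable to $\sum_ia_i\|\na v_i\|_{\Om_i}^2+a_*\|\na\sL\jp v\|_{\Om_*}^2$. This is comparable to $\|v\|_{\rm ph}^2$, by \eqref{lift}, the bound $|v_i|_{H^{1/2}(\Ga)}\le C\|\na v_i\|_{\Om_i}$, and $a_*\le a_i$. By Lemma \ref{lem:E},
\[
\Theta^{-1}\big|\,\|\na(v_i-\sE_iv_i)\|_{G_i}-\|\na v_i\|_{G_i}\big|\le C\|\na v_i\|_{\Om_i}.
\]
Therefore $a_h(v,v)\asymp\|v\|_{\rm ph}^2+\Theta^{-2}\sum_ia_i\|\na v_i\|_{G_i}^2$. The assertion follows from Lemma \ref{lem:norm} and $\Theta\ge1$.
\end{proof}

\begin{thm}\label{thm:err}
Let $u$ solve \eqref{m1}--\eqref{m2} and put $u^e=(\sE_1u_1,\sE_2u_2)$. The problem \eqref{method} has a unique solution, and
\begin{equation}\label{cea}
\sum_i\|U_i\|_{\Om_i^h}\le C_a\Theta\|f\|_\Om,\qquad
\|u-U\|_{\rm ph}\le C\inf_{v\in\X_p}\|u^e-v\|_{\rm bg}.
\end{equation}
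If $u_i\in H^k(\Om_i)$ for an integer $k$ with $2\le k\le\min(p,M)+1$, then
\begin{equation}\label{rate}
\|u-U\|_{\rm ph}\le C_k\Theta\Big(\frac hp\Big)^{k-1}\sum_ia_i^{1/2}\|u_i\|_{H^k(\Om_i)}.
\end{equation}
\end{thm}

\begin{proof}
Existence and uniqueness follow from Lemma \ref{lem:coer}. Taking $w=U$ and using the Friedrichs inequality for $\sR U$, we get $a_h(U,U)^{1/2}\le C_a\|f\|_\Om$. With Lemma \ref{lem:coer} and \eqref{poin}, this is the first bound. Next, $\jp{u^e}=0$, $\sR u^e=u$, and the ghost penalty vanishes on $u^e$. Thus $a_h(u^e,w)=(f,\sR w)_\Om$ for all $w\in\V$, and $U$ is the $a_h$-orthogonal projection of $u^e$ onto $\X_p$. Lemma \ref{lem:coer} now gives the second bound.

After multiplication by a fixed cut-off function equal to $1$ on $\Om_i^h$, the function $\sE_iu_i$ becomes a function $g\in H^k(\Om)\cap H^1_0(\Om)$. In view of Lemma \ref{lem:E}, \eqref{rate} follows from the standard estimate
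\begin{equation}\label{hp}
\|g-g_{hp}\|_\Om+\tau\|\na(g-g_{hp})\|_\Om\le C_k\tau^k\|g\|_{H^k(\Om)},\qquad\tau=h/p,
\end{equation}
for some piecewise $Q_p$ function $g_{hp}\in H^1_0(\Om)$.

We recall why \eqref{hp} holds in every dimension. For $d=1$ it holds for the $H^1_0$ projection $\Pi$, with any exponent between $1$ and $k$ \cite[Chapter 3]{Schwab}. Let $J$ extend a function beyond $(0,1)$, mollify it at scale $\tau$ by a kernel of order $k$, and remove the two end values by hat functions of width $\tau$. Then $S=\Pi J$ has the same error bounds as $\Pi$ and is uniformly bounded in both $L^2$ and $H^1_0$. Let $S_l$ be $S$ acting in the variable $x_l$, and take $g_{hp}=S_1\cdots S_dg$. The identity $g-g_{hp}=\sum_lS_1\cdots S_{l-1}(g-S_lg)$ gives \eqref{hp}.
\end{proof}

For $M=p$ and $\Lambda=2p^2$ we have $\Theta\le e^3$, so \eqref{rate} is optimal in $h$ and $p$. If only the orders $k\le k_0$ are wanted, one can take $M=k_0-1$ and $\Lambda=2$ for all $p$.

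\section{The condition number of the stiffness matrix}

In every cell, cut or not, we use the Lagrange basis at the tensor product Gauss--Lobatto nodes. Let $\bA$ and $\bB$ be the matrices of $a_h$ and of $\|\cdot\|_{\rm bg}^2$ on $\X_p$. We denote by $\|\cdot\|$ and $\cond(\cdot)$ the spectral norm and condition number. Let $\mu_p$ be the condition number of the $H^1$ Gram matrix of the basis on the unit cube. It grows polynomially in $p$, and $\mu_p\le Cp^3$ for $d=2$ by Melenk \cite{Melenk}.

\begin{thm}\label{thm:cond}
In the sense of quadratic forms, $c\,\Theta^{-2}\bB\le\bA\le C\bB$. Consequently,
\[
\cond(\bA)\le C_a\Theta^2\mu_p\,h^{-2}.
\]
If $\sqrt d\,\Lambda h\le t_0$, the entries of $\bA$ vanish for nodes which are more than $C\Lambda h$ apart.
\end{thm}

\begin{proof}
The equivalence is contained in Lemma \ref{lem:coer}. By \eqref{poin},
\[
c_a\|v\|_{\rm bg}^2\le\sum_i\big(\|\na v_i\|_{\Om_i^h}^2+h^{-2}\|v_i\|_{\Om_i^h}^2\big)\le C_ah^{-2}\|v\|_{\rm bg}^2 .
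\]
By scaling, the matrix of the middle form has condition number at most $2^d\mu_p$. This proves the bound for $\cond(\bA)$. Finally, $(\sL g)(x)$ depends only on the values of $g$ within distance $2h$ of $x$. If $\sqrt d\,\Lambda h\le t_0$ and $x\in G_i$, then $(\sE_iv)(x)$ depends only on the values of $v$ within distance $(1+\Lambda)\sqrt d\,h$ of $x$.
\end{proof}

For both parameter choices given after Theorem \ref{thm:err}, the bound is the one for a problem without interface. The conjugate gradient method preconditioned by $\bB$ then converges at a rate independent of $h$, $p$, the cuts, and $a_1/a_2$. The same is true if $\bB$ is replaced by its multilinear counterpart on the Gauss--Lobatto grid, since the two are uniformly equivalent cell by cell \cite{Canuto}.

\begin{rem}
The smoothness of $\Ga$ entered only through Lemma \ref{lem:E}. If $\Ga$ is merely Lipschitz, define $\sE_iv$ as $\bar v$ plus the Stein extension \cite[Chapter VI]{Stein} of $v-\bar v$, which is bounded in every $H^k$. Theorems \ref{thm:err} and \ref{thm:cond} then hold with $\Theta=1$ and $2\le k\le p+1$, except for the assertion on the vanishing entries.
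\end{rem}

We now prove that no method has a better exponent than $M/\sqrt\Lambda$. Our lower bounds do not rely on small cuts, but on a cell of the following kind, which is present in every mesh. From now on $t(x)$ is the signed distance to $\Ga$, positive in $\Om_2$.

\begin{lem}\label{lem:cell}
There are a cut cell $K=K'\times I\subset\R^{d-1}\times\R$ and a set $Y\subset K'$ of measure at least $ch^{d-1}$ with the following properties: $\pa t/\pa x_d\ge c$ in $K$, and for each $x'\in Y$ the segment $\{x'\}\times I$ crosses $\Ga$ in its middle half. Moreover, $K$ has a vertex $z$ with $ch\le t(z)\le\sqrt d\,h$.
\end{lem}

\begin{proof}
At a point where $x_1+\dots+x_d$ is maximal on $\bar\Om_1$, the normal is $(1,\dots,1)/\sqrt d$. In a fixed neighborhood of this point, $\pa t/\pa x_d\ge c$, and $\Ga$ is the graph of a function $\psi(x')$ whose gradient is close to $-(1,\dots,1)$. The values of $\psi$ fill an interval. Hence, for $h\le h_0$, some value $\psi(x_0')$ is the midpoint of a mesh interval $I$. Take a cell $K$ containing $(x_0',\psi(x_0'))$, and let $Y=K'\cap B(x_0',ch)$. At the upper ends of the segments we have $t\ge ch$. Since $t$ is affine in $K$ up to $O(h^2)$, the last assertion follows.
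\end{proof}

\begin{Def}\label{def:local}
Let $\bA$ be any invertible matrix indexed by the nodal unknowns of $\X_p$, or of its discontinuous counterpart. It has range $b$ if its entries vanish for nodes more than $bh$ apart. It is consistent of order $M\le p$, with constant $\beta\ge1$, if for every polynomial $P$ of total degree at most $M$ the nodal vector $\mathbf P$ of $(P,0)$ satisfies
\begin{equation}\label{cons}
|(\bA\mathbf P)_x|\le\beta\|\bA\|\sup_{\Om_1\cap B(x,bh)}|P|
\end{equation}
in every row, where $x$ is the node of the row and $\sup\emptyset=0$.
\end{Def}

Condition \eqref{cons} says that the equations see a polynomial only through its physical part. Consider a Nitsche method whose penalty parameter is polynomial in $p$, together with any local ghost penalty which vanishes on polynomials of degree $p$. Whatever its weight, the ghost penalty does not contribute to $\bA\mathbf P$. Markov's inequality on balls inside $\Om_1$ bounds the remaining terms by $C_ap^Ch^{d-2}\sup|P|$, and a diagonal entry far from $\Ga$ shows that $\|\bA\|\ge c_ap^{-C}h^{d-2}$. Thus \eqref{cons} holds with $M=p$, $b\le C$, and $\beta\le C_ap^C$. The same argument applies to \eqref{form}, with $b=C\Lambda$, when $M\le p$ and $\sqrt d\,\Lambda h\le t_0$.

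\begin{thm}\label{thm:local}
If $\bA$ has range $b\in[\sqrt d,\,t_0/h]$ and is consistent of order $M$ with constant $\beta$, then
\[
\cond(\bA)\ge c\,\beta^{-1}(bp)^{-d}\exp\big(cM/\sqrt b\,\big).
\]
\end{thm}

\begin{proof}
Let $z=y+\delta n(y)$ be the vertex in Lemma \ref{lem:cell}, and put $W=bh\ge\delta$ and $z^*=z+Wn(y)$. By (H1), the ball $B(z^*,W+\delta)$ does not meet $\Om_1$. Let $\xi(x)$ be the affine function of $|x-z^*|^2$ which equals $1$ at radius $W+\delta$ and $-1$ at radius $5W$, and put $P=T_{\lfloor M/2\rfloor}(\xi)$. Then $|P|\le1$ between these radii. Since $\xi(z)\ge1+c\delta/W\ge1+c/b$, we obtain from \eqref{cheb} that $P(z)\ge c\exp(cM/\sqrt b)$.

Let $\mathbf V$ agree with $\mathbf P$ at the nodes in $B(z^*,5W)$ and vanish elsewhere, so that $|\mathbf V|\ge P(z)$. The number $\nu$ of unknowns in $B(z^*,6W)$ is at most $C(bp)^d$, and $\bA\mathbf V$ vanishes in all other rows. If $x\in B(z^*,4W)$, then $|(\bA\mathbf V)_x|=|(\bA\mathbf P)_x|\le\beta\|\bA\|$. The remaining rows involve only entries of $\mathbf V$ of modulus at most $1$, so there $|(\bA\mathbf V)_x|\le\sqrt\nu\,\|\bA\|$. Hence $|\bA\mathbf V|\le\nu\beta\|\bA\|$, and
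\[
\cond(\bA)\ge\frac{\|\bA\|\,|\mathbf V|}{|\bA\mathbf V|}\ge\frac{P(z)}{\nu\beta}.\qedhere
\]
\end{proof}

In particular, all ghost penalty methods described before the theorem have condition numbers which grow exponentially in $p$, however fine the mesh is.

\section{The accuracy of stable methods}

We now drop all assumptions on the structure of the method. The constants in this section, including $h_0$, may depend on $a$ and on the following data.

\medskip
{\bf Assumption (H2)} There are $r>0$ and a function $\varphi$, bounded and holomorphic in the complex $r$-neighborhood of $\bar\Om_1$ and real at real points, such that $-2\le\varphi<0$ in $\Om_1$, while $\varphi=0$ and $\na\varphi\ne0$ on $\Ga$.
\medskip

Let $\cA$ be the space of those solutions $u$ of \eqref{m1}--\eqref{m2}, for arbitrary $f$, for which each $u_i$ has a bounded holomorphic extension to the complex $r$-neighborhood of $\bar\Om_i$. The larger of the two suprema is denoted by $\|u\|_\cA$.

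\begin{Def}\label{def:method}
A method of degree $p$ is any map, linear or not, which assigns to $f\in L^2(\Om)$ a pair $(U_1,U_2)$ of piecewise $Q_p$ functions on $\Om_1^h$ and $\Om_2^h$, possibly discontinuous. It is $\kappa$-stable if
\[
\|U_1\|_{\Om_1^h}+\|U_2\|_{\Om_2^h}\le\kappa\|f\|_\Om\qquad\forall f\in L^2(\Om).
\]
Its error is the least $\eps\in[0,\infty]$ such that $\sum_i\|u_i-U_i\|_{H^1(\Om_i)}\le\eps\|u\|_\cA$ for all $u\in\cA$, where gradients are taken cell by cell. The infimum of the errors of all $\kappa$-stable methods of degree $p$ is denoted by $\eps(h,p,\kappa)$.
\end{Def}

The main result of the paper is the following.

\begin{thm}\label{thm:main}
Let (H1) and (H2) hold. For $p\ge1$ and $\kappa\ge p/h$, put
\[
q=\frac{\ln\kappa}{\sqrt h},\qquad D_*=\min\Big\{p\ln\frac1h,\ q+(pq^2)^{1/3}\Big\}.
\]
Then
\[
e^{-CD_*}\le\eps(h,p,\kappa)\le e^{-cD_*}.
\]
The lower bound remains true if the error is measured only in $L^2(\Om_1)$. The upper bound is achieved by the method \eqref{method} with parameters for which $\Theta\le\sqrt\kappa$.
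\end{thm}

Stability in this sense is a consequence of good conditioning. Suppose that a method solves $\bA\mathbf U=\mathbf F$ in the nodal basis, with the usual scaling $|\mathbf F|\le(p/h)^C\|\bA\|\,\|f\|_\Om$. Then it is $(p/h)^{C'}\cond(\bA)$-stable. Conversely, by Theorem \ref{thm:cond}, the method which achieves the upper bound has $\cond(\bA)\le(p/h)^C\kappa$. Hence, once $\kappa$ exceeds a fixed power of $p/h$, the theorem also holds with $\kappa$ interpreted as a bound for the condition number.

\subsection{The lower bound}

Consider a $\kappa$-stable method whose error in $L^2(\Om_1)$ is at most $e^{-D}$, where $D>0$. We prove that $D\le CD_*$. We use that a function which is bounded and holomorphic in the neighborhood in (H2), and vanishes on $\Ga$ together with its gradient, gives an element of $\cA$ when it is multiplied by $\mathbf 1_{\Om_1}$.

$1^\circ$ {\it The bound $D\le Cp\ln(1/h)$.}
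Choose a cell $K_0\subset\Om_1$ in which $|\varphi|\ge c$. Since $\dim Q_{p+1}>\dim Q_p$, there is $P\in Q_{p+1}$ with $\|P\|_{K_0}=1$ such that $\varphi^2P$ is orthogonal to $Q_p$ in $L^2(K_0)$. Let $u=\varphi^2P\,\mathbf 1_{\Om_1}$. Expanding $P$ in the Legendre basis of $K_0$, we find $\|u\|_\cA\le h^{-Cp}$. On the other hand, $\|u-U_1\|_{K_0}\ge\|u\|_{K_0}\ge c$. This proves the bound.

In particular $D\le C\kappa$, so every fixed power of $D$, $p$, or $1/h$ is at most $\kappa^C$. Since $q\ge\ln\kappa$, we may assume for the rest of the proof that $D\ge C_1\ln\kappa$, where $C_1$ is as large as we wish.

$2^\circ$ {\it The test solution.}
For $j=\lfloor c_0D\rfloor$, let
\[
\Phi=\big(T_j(1+\varphi)-1\big)^2,\qquad u=\Phi\,\mathbf 1_{\Om_1}\in\cA .
\]
In the complex $r$-neighborhood of $\bar\Om_1$ we have $|\Phi|\le e^{Cj}$. We fix $c_0$ so small that this is at most $e^{D/2}$. Then
\begin{equation}\label{close}
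\|\Phi-U_1\|_{\Om_1}\le e^{-D/2}.
\end{equation}
In $\Om_1$ the argument $1+\varphi$ lies in $[-1,1]$. Markov's inequality therefore bounds $\Phi$ and its first two derivatives in $\Om_1$ by $Cj^4$, and $\|f\|_\Om\le\kappa^C$. Let $K$ be the cell of Lemma \ref{lem:cell}. Stability and the polynomial inverse inequalities on a cube imply
\begin{equation}\label{bounded}
|U_1|+|\na U_1|\le\kappa^C\quad\mbox{in all of }K.
\end{equation}

$3^\circ$ {\it Restriction to a line.}
For $x'\in Y$, let $x^0$ be the point where $\{x'\}\times I$ crosses $\Ga$, and put
\[
g(\zeta)=(\Phi-U_1|_K)(x^0+\zeta e_d).
\]
The points with $-h/4\le\zeta\le h/4$ lie in $K$, and those with $\zeta<0$ lie in $\Om_1$. By \eqref{close} and Fubini's theorem, we can choose $x'$ such that $\|g\|_{I_-}\le\kappa^Ce^{-D/2}$, where $I_-=(-h/4,0)$. Also $|g'|\le\kappa^C$ in $I_-$. Since
\[
\sup_{I_-}|g|^2\le4h^{-1}\|g\|_{I_-}^2+2\|g\|_{I_-}\|g'\|_{I_-},
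\]
we obtain, for $C_1$ large,
\begin{equation}\label{small}
|g|\le e^{-D/8}\quad\mbox{on }[-h/4,0].
\end{equation}

$4^\circ$ {\it Continuation into the ghost layer.}
Let $\rho=\frac h8\min(1,D/p)$. By Bernstein's inequality, a polynomial of degree $p$ which is bounded by $1$ on $[-1,1]$ is bounded at $s\in\mathbb C$ by $(|s|+\sqrt{1+|s|^2})^p\le e^{p|s|}$. Hence, by \eqref{bounded}, for complex $|\zeta|\le\rho$,
\[
|g(\zeta)|\le e^{D/2}+\kappa^Ce^{4p\rho/h}\le e^{D}.
\]
In the unit disc slit along $[-1,0]$, the harmonic measure of the slit tends to $1$ at the origin. Fix an absolute constant $\sigma\in(0,1)$ at which it is at least $8/9$. The two-constants theorem \cite[\S4.3]{Ransford} and \eqref{small} give
\[
\ln|g(\sigma\rho)|\le-\frac89\cdot\frac D8+\frac19D=0 .
\]
Together with \eqref{bounded}, this shows that $\Phi\le\kappa^C$ at the point $x^0+\sigma\rho e_d$. But $\varphi\ge c\rho$ at this point, and so $T_j(1+\varphi)\ge\frac12e^{cj\sqrt\rho}$ by \eqref{cheb}. It follows that $j\sqrt\rho\le C\ln\kappa$, that is,
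\[
D\,\min(1,D/p)^{1/2}\le Cq .
\]
If $D\ge p$, then $D\le Cq$. Otherwise $D^3\le Cpq^2$. With step $1^\circ$, this proves $D\le CD_*$. \qed

\subsection{The upper bound}

Let $\|u\|_\cA=1$. We shall choose $M$ and $\Lambda$ with $\Theta\le\sqrt\kappa$. Since $\kappa\ge1/h_0$, the method \eqref{method} is then $\kappa$-stable by \eqref{cea}. By \eqref{cea} and \eqref{poin}, it remains to approximate $u^e$ in the norm $\|\cdot\|_{\rm bg}$.

Let $I_p$ be the interpolation operator at the Gauss--Lobatto nodes. It preserves continuity and the boundary condition on $\pa\Om$. In each variable, its norms in $L^\infty$ and $W^{1,\infty}$ of the unit interval grow at most polynomially in $p$. By (H2), the coordinates $(y,t)$ used in \eqref{ext} are analytic. Thus there is $r_1>0$ such that $u_i(y,t)$ is holomorphic and bounded by $1$ when $y$ (in local charts of $\Ga$) and $t$ range over the complex $r_1$-neighborhoods of $\Ga$ and $[-2t_0,0]$.

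$1^\circ$ {\it The case $q\ge p$.}
Here $D_*\le2\min\{p\ln(1/h),q\}$. Choose
\[
\Lambda=c_1/h,\qquad M=\lfloor\sqrt{c_1}\,q/8\rfloor,\qquad c_1=\min(t_0,r_1/4)/\sqrt d .
\]
Then $\Theta\le\sqrt\kappa$. For $h\le h_0$ we also have $\Lambda\ge2$, $M\ge1$, and $\Theta=\exp(4M\sqrt{h/c_1})\le2^{M/2}$.

Let $\varrho(y,t)$ be the remainder of the Taylor polynomial of $u_i$ in $t$, of degree $M$, at $t=0$. Cauchy's estimates give $|\varrho|+|\na\varrho|\le C2^{-M}$ for $|t|\le r_1/4$. In $G_i$ we have $\Lambda t\le\min(t_0,r_1/4)$, so $\sE_i$ reproduces the Taylor polynomial there. Writing $u_i$ also for the analytic continuation, we obtain
\[
(\sE_iu_i-u_i)(y,t)=\sum_j\omega_j\varrho(y,-\lambda_jt)-\varrho(y,t)\quad\mbox{in }G_i .
\]
By \eqref{mom}, the gradient of this function is at most $C\Theta2^{-M}$. As the function vanishes for $t=0$, its modulus is at most $Ch\Theta2^{-M}$. Furthermore, comparison with a Taylor polynomial of degree $p$ in each cell shows that
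\[
|\na(u_i-I_pu_i)|+h^{-1}|u_i-I_pu_i|\le(Ch)^p\quad\mbox{in }\Om_i^h .
\]
Hence, for $v=(I_pu_1,I_pu_2)$ and $h\le h_0$,
\[
\|u^e-v\|_{\rm bg}\le C2^{-M/2}+C(Ch)^p\le e^{-cD_*}.
\]

$2^\circ$ {\it The case $q<p$.}
Put $m=(pq^2)^{1/3}$. Then $q<m<p$ and $D_*\le2m$. With a constant $c_2\in(0,\frac12]$ to be fixed below, choose
\[
M=\lfloor c_2m\rfloor,\qquad \Lambda=(8M/\ln\kappa)^2,
\]
so that $\Theta=\sqrt\kappa$. For $h\le h_0$ we have
\begin{equation}\label{Mlarge}
M\ge\frac{c_2\ln\kappa}{2\sqrt h},
\end{equation}
and in particular $M\ge2$ and $\Lambda\ge2$.

We first estimate the derivatives of $g=\sE_iu_i\in C^M(\Om_i^+)$. By Cauchy's estimates, \eqref{chi}, \eqref{mom}, and the Leibniz rule,
\[
|\pa_t^lg(y,t)|\le C\Theta(C\Lambda M)^l\qquad(0\le l\le M,\ |t|<t_0).
\]
These derivatives are holomorphic in $y$, and the bound holds for $y$ in a fixed complex neighborhood of $\Ga$. To pass to Cartesian derivatives at a point $\hat x=(\hat y,\hat t\,)$, replace $g$ by its Taylor polynomial in $t$ of degree $M$ at $\hat t$. This does not change the derivatives of order at most $M$ at $\hat x$. The new function is holomorphic in $x$ in a neighborhood of $\hat x$ of fixed size, and it is bounded there by $C\Theta\exp(C\Lambda M|x-\hat x|)$. Cauchy's estimate on a polydisc of radius $c|\alpha|/(\Lambda M)$ yields
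\begin{equation}\label{der}
|\pa^\alpha g|\le C\Theta B^{|\alpha|}\quad(|\alpha|\le M),\qquad B=C_2\Lambda M .
\end{equation}
In the rest of $\Om_i$ this bound follows directly from the analyticity of $u_i$. The constant $C_2$ does not depend on $c_2$.

Jackson's theorem \cite[Chapter 4]{Cheney} states that a function on an interval of length $h$ can be approximated by a polynomial of degree $\nu\ge l$ with uniform error at most
\[
\frac{(\pi h/4)^l}{(\nu+1)\nu\cdots(\nu-l+2)}
\]
times the maximum of its $l$-th derivative. Write $g-I_pg$ as a telescoping sum over the variables, as in the proof of \eqref{hp}. Apply Jackson's theorem in each variable to $g$ and to its first derivatives, with $\nu=p-1$ and $l=M-1\le p/2$. By \eqref{der}, in every cell $K$ of $\Om_i^h$,
\[
\|g-I_pg\|_{W^{1,\infty}(K)}\le(p/h)^C\,\Theta B\,(C_3hB/p)^{M-1},
\]
where $C_3$ is an absolute constant. Our choice of parameters gives
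\[
\frac{hB}{p}=\frac{64C_2M^3}{pq^2}\le64C_2c_2^3 .
\]
Fix $c_2$ so small that $hB/p\le\min(1,(eC_3)^{-1})$. Then, for $v=(I_p\sE_1u_1,I_p\sE_2u_2)$,
\[
\|u^e-v\|_{\rm bg}\le\kappa^Ce^{-M}\le e^{-M/2}\le e^{-cD_*},
\]
where the second inequality follows from \eqref{Mlarge} for $h\le h_0$.

In both cases the constants in \eqref{cea} and \eqref{poin} are absorbed by decreasing $c$, because $D_*\ge\ln(1/h_0)$. Theorem \ref{thm:main} is proved. \qed

\section{Examples}

The following examples are consequences of Theorem \ref{thm:main}; no numerical computation is involved. We speak of polynomial conditioning when $\kappa=(p/h)^\gamma$ for a fixed $\gamma\ge1$, on which the constants may depend.

\begin{exmp}
The $p$-version on a fixed mesh.
\end{exmp}

With polynomial conditioning, $q\asymp\ln p$ as $p\to\infty$. Hence
\[
\ln(1/\eps)\asymp(p\ln^2p)^{1/3},
\]
with constants depending on $h$. No polynomially conditioned unfitted method converges exponentially in $p$, or even like $e^{-c\sqrt p}$. More generally, for all $h\le h_0$ and $\kappa\ge p/h$, an error $e^{-cp}$ forces $q\ge c'p$, that is, $\kappa\ge\exp(c'p\sqrt h)$. Conversely, $q\ge p$ gives $D_*\ge p$. The necessary growth thus has the same form as the factor $\exp(Cp\sqrt\eta)$ in \cite{CL}.

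\begin{exmp}
The resolution condition for errors of size $h^{cp}$.
\end{exmp}

Assume polynomial conditioning and put $s=p\sqrt h$. If $s\le1$, then $q\ge p\ln(1/h)$, and so $\eps\le h^{cp}$. Conversely, suppose that $\eps\le h^{c'p}$ for some $c'>0$. Then $q+(pq^2)^{1/3}\ge cp\ln(1/h)$, which implies $q\ge cp\ln(1/h)$. In terms of $s$, this reads
\[
\ln s+\tfrac32\ln(1/h)\ge cs\ln(1/h).
\]
Therefore $s\le C$, where $C$ depends on $c'$. Errors $h^{cp}$ and polynomial conditioning are thus compatible precisely when $p^2h$ stays bounded.

\begin{exmp}
The best accuracy for a given number of unknowns.
\end{exmp}

The dimension of $\X_p$ is $N\asymp(p/h)^d$. Since $\min(A,q)\le(Aq^2)^{1/3}$ for $A>0$, polynomial conditioning gives
\[
D_*\le2\big(pq^2\ln(1/h)\big)^{1/3}\le CN^{1/(3d)}\ln N
\]
for every choice of $h$ and $p$. For $h=p^{-2}$ we have $D_*=2p\ln p$, which is of this order. The optimal error of polynomially conditioned unfitted methods on uniform Cartesian meshes therefore lies between
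\[
\exp\big(-CN^{1/(3d)}\ln N\big)\quad\mbox{and}\quad\exp\big(-cN^{1/(3d)}\ln N\big),
\]
and the method \eqref{method} achieves the second bound.

\end{document}
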